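\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Colour-biased Hamilton cycles in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behague, Chakraborti and Le\'on determined how many edges of one colour can be guaranteed in a Hamilton cycle of an $r$-edge-coloured graph with minimum degree $\alpha n$. We study the same problem for $k$-uniform hypergraphs. For $k\ge3$ and $\alpha>\frac12$, let $f_{k,r}(\alpha)$ be the largest proportion of edges of one colour that can be guaranteed in a tight Hamilton cycle when the minimum codegree is $\alpha n$. Gishboliner, Glock and Sgueglia showed that $f_{k,r}(\alpha)>\frac1r$. We give an explicit formula which determines $f_{k,r}(\alpha)$ within a factor $1+O(\frac1{k+r})$, uniformly in all three parameters. We also show that $f_{k,r}(\alpha)=\frac{k\alpha}{r}$ whenever $\alpha\le\frac{r}{r+2k+2}$. The same bounds hold for perfect matchings in subgraphs of sparse random hypergraphs.

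The main ingredient is a minimum codegree version of the Alon--Frankl--Lov\'asz theorem on monochromatic matchings. Its proof combines a fixed-point argument with a randomized rounding lemma of Beck--Fiala type.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{Dirac} guarantees a Hamilton cycle in every $n$-vertex graph of minimum degree at least $\frac n2$. Its best known extension to $k$-uniform hypergraphs, or \emph{$k$-graphs}, is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The \emph{minimum codegree} $\delta(H)$ of a $k$-graph $H$ is the smallest number of edges containing a set of $k-1$ vertices. A \emph{tight Hamilton cycle} is a cyclic ordering of the vertices in which any $k$ consecutive vertices form an edge. It is shown in~\cite{RRS} that $\delta(H)\ge(\frac12+o(1))n$ forces such a cycle. We ask how strongly the cycle can be made to favour one colour.

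\subsection{`Discrepancy' results on Hamilton cycles}
If the edges are coloured with $r$ colours, then every Hamilton cycle uses some colour at least $\frac nr$ times. In graphs, minimum degree $(\frac12+\frac1{2r})n$ is the threshold for beating this by a linear amount~\cite{BCJP,FHLT,GKM1}. Behague, Chakraborti and Le\'on found the whole trade-off between degree and bias.

\begin{theorem}[\cite{BCL}]\label{thm:BCL}
For $\alpha\ge\frac12+\frac1{2r}$, every $r$-edge-coloured $n$-vertex graph with minimum degree at least $\alpha n$ has a Hamilton cycle with $(1-o(1))\min\{2\alpha-1,\frac{2\alpha}{r},\frac{2}{r+1}\}\,n$ edges of one colour. This is asymptotically best possible.
\end{theorem}

For $k\ge3$, $r\ge2$ and $\frac12<\alpha<1$, let $f_{k,r}(\alpha)$ be the supremum of all $\beta$ with the following property: for large $n$, every $r$-edge-coloured $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$ has a tight Hamilton cycle with at least $\beta n$ edges of one colour. Gishboliner, Glock and Sgueglia~\cite{GGS} proved that $f_{k,r}(\alpha)>\frac1r$. Related thresholds are known for perfect matchings~\cite{BTZ,Han,LMX} and for other cycles and degree conditions~\cite{BCHM,Sun}. These results say when a linear bias appears, but they do not determine its size.

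To describe the size, define for $r\ge2$, $0<\alpha<1$ and $x\ge1$,
\begin{equation}\label{eq:N}
\psi(x)=\min_{q\in\{1,2,\dots\}}\frac{\max\{(q+1)(x+r),\ q(x+2r)\}}{q+\alpha},
\qquad N(x)=\max\Big\{\frac r\alpha,\ \psi(x)\Big\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge3$, $r\ge2$ and $\frac12<\alpha<1$. Then
\[
\frac{k}{N(k)+8}\le f_{k,r}(\alpha)\le\frac{k}{N(k)-3}.
\]
Moreover, $f_{k,r}(\alpha)=\frac{k\alpha}{r}$ whenever $\alpha\le\frac{r}{r+2k+2}$.
\end{theorem}

Since $N(k)\ge k+r$, this determines $f_{k,r}(\alpha)$ within a factor $1+O(\frac1{k+r})$, where the implied constant is absolute. By Lemma~\ref{lem:psi} below, there are three regimes:
\[
N(k)=\begin{cases}
r/\alpha &\text{if } k\le\frac{1-\alpha}{2\alpha}\,r,\\[2pt]
2(k+r)/(1+\alpha) &\text{if } \frac{1-\alpha}{2\alpha}\,r\le k\le\alpha r,\\[2pt]
k+(2-\alpha)r-O(r^2/k) &\text{if } k\ge\alpha r.
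\end{cases}
\]
Consider the case where $\alpha$ is just above $\frac12$. For $r\ge2k+3$ the optimal proportion tends to $\frac{k}{2r}$ as $\alpha\to\frac12$. So as soon as a tight Hamilton cycle is forced, one colour can be given $\frac k2$ times its fair share. For $k\ge r^2$, all but a proportion $(\frac32r+O(1))/k$ of the edges can be given the same colour, and this is best possible. In particular, the natural guess $\min\{\frac{k\alpha}r,\frac k{k+r-1}\}$ suggested by Theorem~\ref{thm:BCL} is false.

Outside the range in the second statement, we do not obtain the exact value of $f_{k,r}(\alpha)$. When $k$ and $r$ are both small, the additive constants make the first statement uninformative. The range in the second statement is close to best possible, as $r+2k+2$ cannot be replaced by anything smaller than $r+2k-3$ (see Section~\ref{sec:opt}).

\subsection{Resilience in random hypergraphs}
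Theorem~\ref{thm:BCL} was transferred to random graphs in~\cite{BCL}, extending~\cite{GKM2}. Let $G^{(k)}(n,p)$ be the binomial random $k$-graph. Ferber and Hirschfeld~\cite{FH} proved that for $p\ge C\log n/n$ and $k\mid n$, with high probability (w.h.p.) each of its spanning subgraphs with minimum codegree $(\frac12+\eps)np$ has a perfect matching. We show that this matching can be as biased as in the dense case.

\begin{theorem}\label{thm:random}
Let $k\ge3$, $r\ge2$, $\frac12<\alpha<1$ and $\eps>0$. There is $C$ such that if $p\ge C\log n/n$ and $k\mid n$, then w.h.p.\ the following holds. Every $r$-edge-coloured spanning subgraph $H$ of $G^{(k)}(n,p)$ with $\delta(H)\ge\alpha np$ has a perfect matching with at least $(1-\eps)\frac{n}{N(k)+8}$ edges of one colour. If $\alpha\le\frac r{r+2k+2}$, this bound can be replaced by $(1-\eps)\frac{\alpha n}{r}$.
\end{theorem}

\subsection{Ramsey-type results on matchings}
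Alon, Frankl and Lov\'asz~\cite{AFL} proved that every $r$-edge-colouring of the complete $k$-graph has a monochromatic matching of size $\lfloor\frac{n+r-1}{k+r-1}\rfloor$. Versions for almost complete, pseudorandom and random hosts were obtained in~\cite{GGMS,KM,LTWY}. For graphs of minimum degree $d$, the optimal bound is $\min\{\frac dr,\frac{n-1}{r+1}\}$; see~\cite{BCL}, where this is proved with the Tutte--Berge formula.

Our results rest on a version for $k$-graphs of any linear minimum codegree. Let $g_{k,r}(\alpha)$ be the supremum of all $\beta$ such that, for large $n$, every $r$-edge-coloured $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$ has a monochromatic matching of size at least $\beta n$.

\begin{theorem}\label{thm:matching}
For all $k,r\ge2$ and $0<\alpha<1$,
\[
\max\Big\{\frac r\alpha,\ \lfloor\psi(k-1)\rfloor\Big\}\le\frac1{g_{k,r}(\alpha)}\le\max\Big\{\frac r\alpha,\ \psi(k+1)\Big\}.
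\]
In particular, $g_{k,r}(\alpha)=\frac\alpha r$ whenever $\alpha\le\frac r{r+2k+2}$.
\end{theorem}

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:opt} gives the constructions and outlines the proof. Section~\ref{sec:tools} develops the rounding tools, and Section~\ref{sec:frac} uses them to prove a fractional form of Theorem~\ref{thm:matching}. Section~\ref{sec:paths} converts fractional matchings into tight paths. The three theorems are deduced in Section~\ref{sec:wrap}.

\medskip\noindent\textbf{Notation.}
We write $x^+=\max\{x,0\}$. For a function $w$ on a finite set we write $w(S)=\sum_{v\in S}w(v)$, and $|w|$ for the sum of all its values. A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex $v$ such that $S\cup\{v\}$ is an edge, and the \emph{degree} of $S$ is its number of neighbours. A \emph{fractional matching} is a nonnegative weighting of the edges with total weight at most $1$ at every vertex. Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left. We use the standard Chernoff--Hoeffding bounds~\cite{Hoeffding}, including those for sampling without replacement.

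\section{Optimality and proof ideas of the main results}\label{sec:opt}

\subsection{Optimality}
We first record the properties of $\psi$ that we need. In~\eqref{eq:N}, the quantity $(q+1)(x+r)/(q+\alpha)$ decreases with $q$, and $q(x+2r)/(q+\alpha)$ increases. They agree at $q=1+x/r$, so the minimum is attained at the floor or the ceiling of this number. In particular, $\psi$ and $N$ are continuous and decreasing in $\alpha$.

\begin{lemma}\label{lem:psi}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x+r\le\psi(x)\le\frac{2(x+r)}{1+\alpha}$, with equality on the right if $x\le\alpha r$.
\item $0\le\psi(x+1)-\psi(x)\le\frac2{1+\alpha}$.
\item $0\le x+(2-\alpha)r-\psi(x)\le\frac{r^2}{x+r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) holds as $\alpha<1$, and the upper bound is the term $q=1$. The terms with $q\ge2$ are at least $\frac{2(x+2r)}{2+\alpha}$, which is at least $\frac{2(x+r)}{1+\alpha}$ when $x\le\alpha r$. For (ii), each term increases in $x$ with slope at most $\frac{q+1}{q+\alpha}\le\frac2{1+\alpha}$.

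For (iii), let $D=x+(2-\alpha)r$. If $q=\lfloor D/r\rfloor$, then both $(q+1)(D-(1-\alpha)r)$ and $q(D+\alpha r)$ are at most $(q+\alpha)D$, so $\psi(x)\le D$. Conversely, if $q\le1+x/r$ then $\frac{(q+1)(x+r)}{q+\alpha}\ge D-\frac{(1-\alpha)r^2}{x+2r}$, and if $q\ge1+x/r$ then $\frac{q(x+2r)}{q+\alpha}\ge D-\frac{\alpha r^2}{x+r}$.
\end{proof}

By (i),
\begin{equation}\label{eq:range}
N(k+1)=\frac r\alpha\qquad\text{whenever }\alpha\le\frac r{r+2k+2}.
\end{equation}

There are two constructions. The first is the hypergraph form of one in~\cite{BCL}. The second is a variant of the extremal colourings for the Alon--Frankl--Lov\'asz theorem (see~\cite{LTWY}), with larger parts and with the uncolourable sets removed. In both, $n$ is large.

\begin{con}\label{con:1}
Take disjoint sets $V_1,\dots,V_r$ of size $\lceil\alpha n/r\rceil+k$ among the $n$ vertices. The edges are the $k$-sets that meet some $V_i$, and an edge is coloured with any such $i$.
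\end{con}

\begin{con}\label{con:2}
Let $T=\lfloor\psi(k-1)\rfloor$ and $q=\lfloor T/r\rfloor\ge1$. Choose $t_1,\dots,t_r\in\{q,q+1\}$ with sum $T$. Partition the vertices into $V_0,V_1,\dots,V_r$, where $|V_i|=t_im$ for $i\ge1$ and $\frac k{1-\alpha}\le|V_0|<\frac k{1-\alpha}+T$. A $k$-set with at least $t_i$ vertices in some $V_i$, $i\ge1$, is an edge and is coloured with any such $i$. All other $k$-sets meeting $V_0$ are edges of colour $1$.
\end{con}

\begin{proposition}\label{prop:opt}
Let $M=\max\{r/\alpha,\lfloor\psi(k-1)\rfloor\}$. For large $n$, there is an $r$-edge-coloured $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$ in which every matching has at most $n/M+O(1)$ edges of each colour, and every tight Hamilton cycle has at most $kn/M+O(1)$ edges of each colour.
\end{proposition}

\begin{proof}
A vertex lies in at most one edge of a matching and in $k$ edges of a tight Hamilton cycle. This gives the bounds on the colours, using Construction~\ref{con:1} if $M=r/\alpha$ and Construction~\ref{con:2} otherwise. The codegree condition is clear for Construction~\ref{con:1}.

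Let $S$ be a $(k-1)$-set in Construction~\ref{con:2}. If $S$ meets $V_0$, or has at least $t_i$ vertices in some $V_i$, then every other vertex is a neighbour of $S$. Otherwise, let $J=\{i\in[r]:|S\cap V_i|\le t_i-2\}$. Then $k-1\le T-r-|J|$, and hence
\begin{align*}
\sum_{i\in[r]\setminus J}t_i&\ge\max\{T-(q+1)|J|,\ q(r-|J|)\}\\
&\ge\max\{(q+1)(k-1+r),\ q(k-1+2r)\}-qT\ \ge\ \alpha T,
\end{align*}
where the last step uses $T\le\psi(k-1)$. All vertices outside $S$ in the parts $V_i$ with $i\notin J$, including $V_0$, are neighbours of $S$. So the degree of $S$ is at least $\alpha Tm+|V_0|-k\ge\alpha n$.
\end{proof}

Intersecting $G^{(k)}(n,p)$ with these constructions, for a slightly larger $\alpha$, shows that Theorem~\ref{thm:random} is optimal in the same sense as Theorem~\ref{thm:main}. Also, if $r\ge2k-3$ and $\alpha=\frac r{r+2k-3}$, then every term in the definition of $\psi(k-1)$ exceeds $r+2k-3$. Thus $\lfloor\psi(k-1)\rfloor>r/\alpha$ for all slightly larger $\alpha$, and for these the formula $\frac{k\alpha}r$ fails.

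\subsection{Outline of proof}
Suppose that no colour has a fractional matching of size $n/M$. By duality, there are weights $w_1,\dots,w_r\ge0$ on the vertices, each of total at most $n/M$, such that every edge has weight at least $1$ under some $w_i$. We aim to find a $(k-1)$-set that fewer than $\alpha n$ vertices can extend to a set of weight at least $1$.

This use of duality goes back to~\cite{AFHRRS}. Liu, Turevskii, Wang and Yan~\cite{LTWY} combined it with Carath\'eodory's theorem to treat almost complete and pseudorandom hosts. There it suffices to find one light $k$-set. Here we need a $(k-1)$-set with very many light extensions.

\smallskip\noindent\textbf{Step 1.}
We give each colour a price $c_i$, which plays the role of $t_i$ in Construction~\ref{con:2}. We also choose a fractional set $b$ of about $k$ cheap vertices, which leaves a prescribed amount of room below the weight $1$ in each colour. The prices and $b$ are found together, by Brouwer's theorem.

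\smallskip\noindent\textbf{Step 2.}
We round $b$ to a random set of at least $k-1$ vertices. For each colour, the rounding error is no worse than that of rounding a single number.

\smallskip\noindent\textbf{Step 3.}
We bound the expected number of extensions of this set in each colour. The bound is given by a superadditive function from integer programming, which accounts for the integer $q$ in~\eqref{eq:N}. Steps 1--3 form the core of the paper.

\smallskip\noindent\textbf{Step 4.}
To control the vertices outside the large matching, we must allow negative weights. We show that for $k\ge3$ this changes $M$ by at most $6$, and not at all if $M\ge4k$. Regularity and absorption then complete the proofs in a standard way.

\section{Probabilistic tools}\label{sec:tools}

\begin{definition}
A random variable is \emph{narrow with mean $L$} if its distribution is a finite mixture of finitely supported distributions, each of which has mean $L$ and is supported in a closed interval of length $1$.
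\end{definition}

The next lemma builds on the iterated rounding of Beck and Fiala~\cite{BF}, run as a martingale as in~\cite{Bansal}. The extra difficulty is that we must also preserve the number of chosen elements. For this we allow a small amount of mass $\rho$ to be discarded.

\begin{lemma}\label{lem:round}
Let $J$ be a finite set, and let $y_j\in\R_{\ge0}^r$ satisfy $|y_j|\le1$ for all $j\in J$. Let $b\in[0,1]^J$ and $L_i=\sum_jb_jy_{j,i}$. Then there are random $X\in\{0,1\}^J$, $\rho\in\R^J_{\ge0}$ and $Q_1,\dots,Q_r\in\R$ such that the following hold.
\begin{enumerate}[label=\textup{\bfseries R\arabic*}]
\item\label{R1} $\E(X+\rho)=b$, and always $|\rho|\le\frac54$ and $|X|\ge\lfloor|b|-\frac54\rfloor$.
\item\label{R2} For each $i$, we have $Q_i\ge\sum_jX_jy_{j,i}$, and $Q_i$ is narrow with mean $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify a pair $(x,\rho)$, starting from $(b,0)$. At any time, let $F=\{j:0<x_j<1\}$ and
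\[
u_i=\sum_{j\in F}y_{j,i},\qquad \sigma_i=\sum_{j\in J}\rho_jy_{j,i}.
\]
Call $i$ \emph{active} if $u_i>1+\sigma_i$. Let $A$ be the set of active indices, and let $\Xi=\sum_{i\in A}(u_i-1-\sigma_i)$. The set $F$ will only shrink and $\rho$ will only grow. Hence $A$ only shrinks and $\Xi$ never increases. While $|F|\ge3$, we perform one of two steps.

\emph{A random step.} Suppose that some $d\neq0$ supported on $F$ satisfies $\sum_jd_j=0$ and $\sum_jd_jy_{j,i}=0$ for all $i\in A$. Let $s,s'>0$ be maximal such that $x+sd$ and $x-s'd$ lie in $[0,1]^J$. Move $x$ to one of these two points, with the probabilities that preserve its expectation.

\emph{A discarding step.} If there is no such $d$, then $|A|\ge|F|-1\ge2$, and so $\Xi>0$. On the other hand,
\[
|A|+\Xi\le\sum_{i\in A}u_i\le|F|.
\]
Thus $|F|=|A|+1$ and $\Xi\le1$. By averaging, some $j\in F$ satisfies
\[
\sum_{i\in A}y_{j,i}\ge\frac{|A|+\Xi}{|A|+1}\ge\frac{2+\Xi}3.
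\]
Transfer mass from $x_j$ to $\rho_j$ until $x_j=0$ or some index becomes inactive. If this step lowers $\Xi$ to $\Xi'$, then the mass transferred is at most $\frac{3(\Xi-\Xi')}{2+\Xi}\le\int_{\Xi'}^\Xi\frac{3\,ds}{2+s}$.

Each step decreases $|F|+|A|$, so we eventually have $|F|\le2$. The total discarded mass is at most $\int_0^1\frac{3\,ds}{2+s}=3\log\frac32<\frac54$. Finally, round the remaining fractional coordinates, preserving their expectations, so that their sum moves to its floor or its ceiling. Call the result $X$. The vector $x+\rho$ is a martingale, and its coordinate sum equals $|b|$ until the final rounding. This proves~\ref{R1}.

For~\ref{R2}, fix $i$. Condition on the process up to the first time at which $i$ is inactive or $|F|\le2$, and let $\sigma$ be the value of $\sigma_i$ at that time. Up to that time, $\sum_j(x_j+\rho_j)y_{j,i}=L_i$. Afterwards, each $x_j$ is a supermartingale. So $Y=\sum_jX_jy_{j,i}$ has conditional mean at most $L_i-\sigma$.

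Moreover, $Y$ lies in an interval $[a,a+1+\sigma]$ determined by the conditioning. If $i$ is inactive, this holds because $u_i\le1+\sigma$. If $|F|\le2$, the contribution of $F$ to $Y$ lies in a set of the form $\{0,y,y'\}$ or $\{y,y',y+y'\}$ with $y,y'\in[0,1]$, which has diameter at most $1$. Therefore $\max\{Y,a+\sigma\}$ lies in an interval of length $1$ and has conditional mean at most $L_i$. We obtain $Q_i$ by adding the nonnegative constant that makes this conditional mean equal to $L_i$.
\end{proof}

For $\lambda\in[0,1]$ and $s\ge0$, let
\[
\Phi_\lambda(s)=(1-\lambda)\lfloor s\rfloor+(s-\lfloor s\rfloor-\lambda)^+=\max_{j\in\mathbb Z}\,\min\{(1-\lambda)j,\ s-\lambda j\}.
\]
This is a multiple of the mixed-integer rounding function of Gomory and of Nemhauser and Wolsey; see~\cite{NW}. The second expression shows that $\Phi_\lambda$ is nondecreasing and superadditive. Considering $j\le q$ and $j\ge q+1$ separately also gives
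\begin{equation}\label{eq:Phi}
\Phi_\lambda(s)\le\max\{q(1-\lambda),\ s-(q+1)\lambda\}\qquad\text{for every integer }q.
\end{equation}
Note that $\Phi_0(s)=s$, $\Phi_1(s)=0$, and $\Phi_\lambda(s)=(s-\lambda)^+$ for $s\le1$.

\begin{lemma}\label{lem:tail}
Let $\lambda,t\ge0$, and let $z$ be narrow with mean $1+\lambda$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\P(z\le t)\le(t-\lambda)^+$;
\item if $\lambda\le1$, then $\P(z\le t)\le\frac{t}{1+\lambda}\,\E\Phi_\lambda(z)+(t-1)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both inequalities are linear in the distribution of $z$, so we may assume that $z$ lies in an interval of length $1$. In particular, $z\ge\lambda$. Let $P=\P(z\le t)$, and assume that $P>0$. Then $z\le t+1$, so $1+\lambda\le t+1-P$. This proves (i).

For (ii), note that $\Phi_\lambda(z)\ge(1-\lambda)(z-\lambda)$, so $\E\Phi_\lambda(z)\ge1-\lambda$. If $t\ge1+\lambda$, the right-hand side of (ii) is therefore at least $1$. Suppose that $t<1+\lambda$, and let $\eta=(t-1)^+$. The function $\Phi_\lambda(z)$ equals $z-\lambda$ on $[\lambda,1]$, equals $\max\{1-\lambda,z-2\lambda\}$ on $[1,2]$, and is at least $2-2\lambda$ beyond $2$. Since $z\le2+\eta$, it follows that
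\[
\Phi_\lambda(z)\ge z-2\lambda-\eta+\lambda\one[z\le t].
\]
Hence $\E\Phi_\lambda(z)\ge1-\lambda-\eta+\lambda P$, and it suffices to show that
\[
t(1-\lambda-\eta+\lambda P)-(1+\lambda)(P-\eta)\ge0.
\]
The left-hand side is nonincreasing in $P$, so by (i) we may take $P=t-\lambda$. It then equals $\lambda(1-t)(1-t+\lambda)$ if $t\le1$, and $(1-\lambda)\eta(\lambda-\eta)$ if $t>1$. Both are nonnegative.
\end{proof}

\section{Large monochromatic fractional matchings}\label{sec:frac}

\subsection{Nonnegative weights}
In this subsection we carry out Steps 1--3.

\begin{theorem}\label{thm:frac}
Let $k,r\ge2$, $0<\alpha<1$ and $M>N(k+1)$. Let $H$ be a $k$-graph on a set $V$ of $n\ge M$ vertices with $\delta(H)\ge\alpha n$. If $w_1,\dots,w_r:V\to\R_{\ge0}$ satisfy $w_i(V)\le n/M$, then some edge $e$ of $H$ has $w_i(e)<1$ for all $i$.
\end{theorem}

\begin{proof}
Suppose that there is no such edge. Let $\nu=M/n\le1$ and $K=k+\frac14$. Let $q$ attain the minimum in the definition of $\psi(k+1)$. Then $\alpha M>r$, $M>K+r$, and
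\begin{equation}\label{eq:M}
(q+\alpha)M>\max\{(q+1)(k+1+r),\ q(k+1+2r)\}.
\end{equation}
Fix $\pi_0>2$ with $(\pi_0-1)(\alpha M-r)>r$. For $c\ge1$ and $\pi\in[0,\pi_0]$, let $\theta(c)=\min\{1,(c-q)^+\}$, and define the continuous functions
\[
\lambda(c,\pi)=\begin{cases}\min\{\pi,\theta(c)\}&\text{if }\pi\le1,\\ \max\{\pi-1,\theta(c)\}&\text{if }\pi\ge1,\end{cases}
\qquad L(c,\pi)=\big(c-1-\lambda(c,\pi)\big)^+.
\]
Informally, a colour of price $c$ will be left with room $(1+\lambda)/c$, and $\pi$ controls the total amount of room. Given $c\in[1,\infty)^r$ and $b\in[0,\nu]^V$, put
\begin{gather*}
y_i(v)=c_iw_i(v),\qquad h(v)=\sum_iy_i(v),\qquad L_i=\sum_vb(v)y_i(v),\\
m_i=\nu\sum_v\min\{y_i(v),1\},\qquad Z=\nu\sum_v(1-h(v))^+.
\end{gather*}
Since $\nu y_i(V)\le c_i$ and $\sum_i\min\{y_i(v),1\}\ge\min\{h(v),1\}$, we have
\begin{equation}\label{eq:mass}
m_i\le c_i\qquad\text{and}\qquad M\le\sum_im_i+Z.
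\end{equation}

\begin{claim}\label{cl:prices}
There are $b$, $c$ and $\pi$ with the following properties.
\begin{enumerate}[label=\textup{\bfseries P\arabic*}]
\item\label{P1} If $b(v)>0$, then $h(v)\le1$. Moreover, $|b|=\sum_iL_i+Z$.
\item\label{P2} $L_i=L(c_i,\pi)$ for every $i$.
\item\label{P3} $|b|\ge K$, with equality unless $\pi=\pi_0$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $c_0=M+\pi_0+2$. On the box $[0,\nu]^V\times[1,c_0]^r\times[0,\pi_0]$, consider the map
\[
b(v)\mapsto b(v)+1-h(v),\qquad c_i\mapsto c_i+L_i-L(c_i,\pi),\qquad \pi\mapsto\pi+|b|-K,
\]
with each coordinate then truncated to its interval. By Brouwer's theorem, this map has a fixed point.

At the fixed point, $b(v)>0$ implies $h(v)\le1$, and $h(v)<1$ implies $b(v)=\nu$. Hence $|b|=\sum_vb(v)h(v)+\sum_vb(v)(1-h(v))=\sum_iL_i+Z$, which proves~\ref{P1}.

Property~\ref{P2} is immediate if $1<c_i<c_0$. If $c_i=1$, then $0\le L_i\le L(1,\pi)=0$. If $c_i=c_0$, then $L_i\ge L(c_0,\pi)>M$, which is impossible as $L_i\le|b|\le M$.

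Finally, $\pi>0$ implies $|b|\ge K$, and $\pi<\pi_0$ implies $|b|\le K$. If $\pi=0$, then $L_i=c_i-1$ for all $i$, so~\eqref{eq:mass} and~\ref{P1} give $|b|\ge M-r>K$, a contradiction. This proves~\ref{P3}.
\end{proof}

Apply Lemma~\ref{lem:round} to $b$ and the vectors $(y_1(v),\dots,y_r(v))$ with $b(v)>0$. We regard the resulting $X$ as a set of vertices, and let
\[
z_i=c_i-Q_i,\qquad B_i=\nu\sum_v\P\big(z_i\le y_i(v)\big),\qquad R_i=\E\sum_v\rho(v)y_i(v).
\]
By~\ref{R1} and~\ref{P1}, we have $\sum_iR_i\le\frac54$. By~\ref{R1} and~\ref{P3}, the set $X$ always contains a $(k-1)$-set $S$. Each neighbour $v$ of $S$ satisfies $w_i(S)+w_i(v)\ge1$ for some $i$, and then $y_i(v)\ge c_i-y_i(S)\ge z_i$ by~\ref{R2}. Since $S$ has at least $\alpha n$ neighbours, taking expectations gives
\begin{equation}\label{eq:deg}
\alpha M\le\sum_iB_i.
\end{equation}

\begin{claim}\label{cl:row}
For every colour $i$, the following hold.
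\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\pi\le1$, then $B_i+qm_i\le(q+1)(L_i+1)+R_i$.
\item If $1<\pi\le2$, then $B_i+qm_i\le q(L_i+2)+R_i$.
\item If $\pi>2$, then $(\pi-1)B_i+m_i\le L_i+\pi$.
\end{enumerate}
\end{claim}

\begin{proof}
We drop the index $i$ and write $\lambda=\lambda(c,\pi)$. Thus $\lambda\le1$ in (a) and (b), and $\lambda=\pi-1$ in (c).

Suppose first that $c<1+\lambda$. This cannot happen in (a), where $\lambda\le\theta(c)\le c-1$. Now $L=0$ by~\ref{P2}, so $Q=0$ and $B=\nu|\{v:y(v)\ge c\}|$. Hence $B\le1$ and $m\le c-B(c-1)$. For every $\kappa>0$, linearity in $B$ gives $\kappa B+m\le\max\{c,1+\kappa\}$. Taking $\kappa=1/q$ proves (b), and taking $\kappa=\lambda$ proves (c).

From now on $c\ge1+\lambda$. Then $L=c-1-\lambda$, and $z$ is narrow with mean $1+\lambda$. Let $D=\nu\sum_v(y(v)-1)^+$, so that $m+D\le c$. In case (c), Lemma~\ref{lem:tail}(i) and $\lambda\ge1$ give
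\[
\P(z\le t)\le\min\{1,(t-\lambda)^+\}\le(t-1)^+/\lambda.
\]
Therefore $\lambda B+m\le D+m\le c=L+\pi$, as required.

In cases (a) and (b), write $\Phi=\Phi_\lambda$. We split $B$ into two sums, according to $\nu=b(v)+(\nu-b(v))$. If $b(v)>0$, then $y(v)\le1$, and so $\P(z\le y(v))\le\Phi(y(v))\le y(v)$ by Lemma~\ref{lem:tail}(i). Using~\ref{R1}, \ref{R2}, and the superadditivity and monotonicity of $\Phi$, we obtain
\[
\sum_vb(v)\P(z\le y(v))\le\E\sum_{v\in X}\Phi(y(v))+R\le\E\Phi(Q)+R.
\]
For the second sum, note that $\sum_v(\nu-b(v))y(v)\le c-L=1+\lambda$. So Lemma~\ref{lem:tail}(ii) gives
\[
\sum_v(\nu-b(v))\P(z\le y(v))\le\E\Phi(z)+D.
\]
Since $Q+z=c$, a second use of superadditivity yields $B\le\Phi(c)+D+R$. As $q\ge1$, it follows that
\[
B+qm\le\Phi(c)+qc+R.
\]
In case (a), either $\lambda=0$ or $\lambda\le c-q$, so $\Phi(c)\le c-(q+1)\lambda$ by~\eqref{eq:Phi}. In case (b), either $\lambda=1$ or $\lambda\ge c-q$, so $\Phi(c)\le q(1-\lambda)$ by~\eqref{eq:Phi}. Substituting $c=L+1+\lambda$ gives the two bounds.
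\end{proof}

We now sum Claim~\ref{cl:row} over the colours, using~\eqref{eq:mass}, \eqref{eq:deg}, \ref{P1} and~\ref{P3}. If $\pi\le1$, we get
\[
(q+\alpha)M\le(q+1)(K+r)+\tfrac54\le(q+1)(k+1+r).
\]
If $1<\pi\le2$, we get $(q+\alpha)M\le q(K+2r)+\frac54$. This is at most $q(k+1+2r)$ when $q\ge2$, and at most $2(k+1+r)$ when $q=1$. Each of these contradicts~\eqref{eq:M}. If $\pi>2$, we get
\[
(\pi-1)(\alpha M-r)\le|b|+r-M.
\]
The left-hand side is positive. If $\pi<\pi_0$, the right-hand side is $K+r-M<0$. If $\pi=\pi_0$, the right-hand side is at most $r$, contrary to the choice of $\pi_0$. This completes the proof of Theorem~\ref{thm:frac}.
\end{proof}

\subsection{Removing negative weights}
The following lemma explains why the term $2\alpha-1$ in Theorem~\ref{thm:BCL} has no counterpart in~\eqref{eq:N}.

\begin{lemma}\label{lem:signed}
Let $k\ge3$, $\alpha>\frac12$ and $M>\max\{k,6\}$. Let $H$ be a $k$-graph on a set $V$ of $n$ vertices with $\delta(H)\ge\alpha n$. Suppose that $w:V\to\R$ satisfies $w(V)\le n/M$ and $w(e)\ge0$ for all edges $e$, and that $w$ attains its minimum on at least $k-1$ vertices. Then there is $w':V\to\R_{\ge0}$ such that $w'(e)\ge1$ for every edge with $w(e)\ge1$, and $w'(V)\le n/(M-6)$. If $M\ge4k$, we can ensure $w'(V)\le n/M$.
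\end{lemma}

\begin{proof}
We may assume that $\min w=-a<0$. Let $F$ be the set of neighbours of a $(k-1)$-set on which $w=-a$. Then $|F|\ge\alpha n$ and $w\ge(k-1)a$ on $F$. So $w(V)\ge(\alpha k-1)an$, and hence $a\le\frac1{M(\alpha k-1)}$.

Suppose that $M(\alpha k-1)>k(k-1)$, which holds if $M\ge4k$. Then $k(k-1)a<1$, and we take
\[
w'=\frac{w+a-ka\one_F}{1-k(k-1)a}.
\]
This is nonnegative, and $w(e)\ge1$ implies $w'(e)\ge1$. Moreover,
\[
\frac{w'(V)}n\le\frac{1/M-(\alpha k-1)a}{1-k(k-1)a}\le\frac1M.
\]
Otherwise, take $w'=\frac{w+a}{1+ka}$, which is also nonnegative and has $w'(e)\ge1$ whenever $w(e)\ge1$. The quantity $\frac{1/M+a}{1+ka}$ increases with $a$, so our bound on $a$ gives $w'(V)\le n/(M-\frac{M-k}{\alpha k})$. In this case $M\le\frac{k(k-1)}{\alpha k-1}$, and therefore
\[
\frac{M-k}{\alpha k}\le\frac{k(1-\alpha)}{\alpha(\alpha k-1)}\le\frac{2k}{k-2}\le6.\qedhere
\]
\end{proof}

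\section{Large monochromatic families of tight paths}\label{sec:paths}

Let $N^*=N(k+1)$ if $N(k+1)\ge4k$, and let $N^*=N(k+1)+6$ otherwise. We treat two settings together, with $r\ge2$ in both.
\begin{enumerate}[label=\textup{\bfseries S\arabic*}]
\item\label{S1} $k\ge2$, $0<\alpha<1$ and $M>N(k+1)$.
\item\label{S2} $k\ge3$, $\frac12<\alpha<1$ and $M>N^*$.
\end{enumerate}
Each condition still holds if $\alpha$ and $M$ are decreased slightly. We first show that the results of Section~\ref{sec:frac} tolerate a few sets of low degree.

\begin{lemma}\label{lem:robust}
Suppose that~\ref{S1} holds and $\Lambda=0$, or that~\ref{S2} holds and $\Lambda\ge0$. Then there is $\xi>0$ with the following property. Let $R$ be an $r$-edge-coloured $k$-graph on $t\ge1/\xi$ vertices, with colour classes $E_1,\dots,E_r$. Suppose that all but at most $\xi t^{k-1}$ of the $(k-1)$-sets have degree at least $(\alpha-\xi)t$. Then there are a colour $i$ and a fractional matching $x$ in $R$ with
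\[
x(E_i)-\Lambda(t-k|x|)\ge t/M.
\]
\end{lemma}

\begin{proof}
Suppose not. For each $i$, linear programming duality gives $u_i:V(R)\to\R_{\ge0}$ with $|u_i|<t/M+\Lambda t$ and $u_i(e)\ge\one[e\in E_i]+k\Lambda$ for all edges $e$. We may assume that $u_i\le1+k\Lambda$. Put $w_i=u_i-\Lambda$. Then $|w_i|<t/M$ and $w_i(e)\ge\one[e\in E_i]$ for all edges $e$. The values of $w_i$ lie in an interval of length $1+k\Lambda$.

Choose $\alpha'<\alpha$ and $M'<M$ for which the same condition~\ref{S1} or~\ref{S2} holds. Let $m$ be large, and then let $\xi$ be small. Let $U$ be a uniformly random set of $m$ vertices of $R$. The probability that $U$ contains one of the exceptional $(k-1)$-sets is at most $\xi m^{k-1}$. By Hoeffding's inequality, with probability $1-e^{-\Omega(m)}$ every other $(k-1)$-subset of $U$ has at least $\alpha'm$ neighbours in $U$, and $w_i(U)\le m/M'-k(1+k\Lambda)$ for all $i$. Fix a set $U$ with all these properties, so that $\delta(R[U])\ge\alpha'm$.

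For each $i$, raise the $k-2$ smallest values of $w_i$ on $U$ to the $(k-1)$-st smallest. We still have $w_i(U)\le m/M'$. In setting~\ref{S2}, replace each $w_i$ by the function given by Lemma~\ref{lem:signed} for $R[U]$. In both settings we now have nonnegative weights that contradict Theorem~\ref{thm:frac} for $R[U]$ and $\alpha'$.
\end{proof}

For vertex sets $X_1,\dots,X_k$ of a $k$-graph $H$, let $e_H(X_1,\dots,X_k)$ count the tuples in $X_1\times\dots\times X_k$ that form an edge. Call an $n$-vertex $k$-graph \emph{$(\eta,p)$-bounded} if
\[
e_H(X_1,\dots,X_k)\le p|X_1|\cdots|X_k|+\eta pn^k
\]
for all $X_1,\dots,X_k$. Every $k$-graph is $(\eta,1)$-bounded. The \emph{density} of a tuple of disjoint sets is $e_H(X_1,\dots,X_k)/(|X_1|\cdots|X_k|)$. The tuple is \emph{$(\xi,p)$-regular} if passing to subsets $X_j'\subseteq X_j$ with $|X_j'|\ge\xi|X_j|$ changes the density by at most $\xi p$.

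\begin{lemma}[{\cite[Lemma~3.1]{GGMS}}]\label{lem:reg}
Let $\eta'\ll1/T\ll1/t_0\ll\xi,1/k,1/r$ and $0<p\le1$. Let $H_1,\dots,H_r$ be $k$-graphs on a common set of $n\ge t_0$ vertices. Suppose that in each of them, any $k$ disjoint sets of size at least $\eta'n$ have density at most $2p$. Then there is a partition into $t\in[t_0,T]$ parts, whose sizes differ by at most $1$, such that in each $H_i$ all but at most $\xi\binom tk$ of the $k$-sets of parts are $(\xi,p)$-regular.
\end{lemma}

A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge.

\begin{proposition}\label{prop:paths}
Suppose that~\ref{S1} or~\ref{S2} holds, and let $\beta>0$ and $a\in\{1,2,\dots\}$. There are $\eta,C>0$ such that the following holds whenever $C/n\le p\le1$. Every $r$-edge-coloured $(\eta,p)$-bounded $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha np$ contains a family of disjoint monochromatic tight paths, each with $ka$ vertices, such that the paths of some one colour cover at least $kn/M$ vertices. In setting~\ref{S2}, we can also ensure that the family covers all but at most $\beta n$ vertices.
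\end{proposition}

\begin{proof}
Choose $M'<M$ satisfying the same condition. Let $\Lambda=0$ in setting~\ref{S1} and $\Lambda=1/\beta$ in setting~\ref{S2}. Let $\xi_0$ be given by Lemma~\ref{lem:robust} for $M'$ and $\Lambda$, and choose
\[
1/C\ll\eta\ll\eta'\ll1/T\ll1/t_0\ll\xi\ll\xi_0,\ \beta,\ 1-M'/M,\ 1/a,\ 1/k,\ 1/r.
\]
Apply Lemma~\ref{lem:reg} to the colour classes, obtaining parts $V_1,\dots,V_t$ of size $m$ or $m+1$. Call a $k$-subset of $[t]$ \emph{regular} if the corresponding parts are $(\xi,p)$-regular in every colour. Let $R$ be the $k$-graph on $[t]$ formed by the regular $k$-sets that have density at least $2\xi p$ in some colour, and give each edge such a colour.

All but at most $r\sqrt\xi\,t^{k-1}$ of the $(k-1)$-sets $I\subseteq[t]$ lie in at most $\sqrt\xi\,t$ irregular $k$-sets. For such an $I$, sum the degrees in $H$ of the $(k-1)$-sets with one vertex in each part of $I$. Boundedness gives
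\[
\alpha np\,m^{k-1}\le(1+\xi)pm^k\big(d_R(I)+k+\sqrt\xi\,t+2r\xi t\big),
\]
where $d_R(I)$ is the degree of $I$ in $R$. Thus $d_R(I)\ge(\alpha-\xi_0)t$. By Lemma~\ref{lem:robust}, there are a colour $i$ and a fractional matching $x$ in $R$ with $x(E_i)\ge t/M'$. In setting~\ref{S2}, it also satisfies $t-k|x|\le\beta x(E_i)\le\beta t/2$.

For each edge $e$ of $R$, we greedily choose $\lfloor(1-2\xi)x(e)m/a\rfloor$ disjoint tight paths in the colour of $e$, each with $a$ vertices in every part of $e$. To see that this is possible, note that each part always has at least $s=\lceil2\xi m\rceil$ unused vertices. By regularity, any $s$ unused vertices from each part of $e$ span at least $\xi ps^k>kas^{k-1}$ crossing edges of the required colour. Among these edges, repeatedly delete all those containing a $(k-1)$-set of degree less than $a$. At most $kas^{k-1}$ edges are deleted, so some remain, and any remaining edge extends greedily to the required path.

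The paths of colour $i$ cover at least $(1-2\xi)kmt/M'-kaT^k\ge kn/M$ vertices. In setting~\ref{S2}, the family covers at least $(1-2\xi)(1-\beta/2)mt-kaT^k\ge(1-\beta)n$ vertices.
\end{proof}

\section{Wrapping up the proofs of the main results}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
The first inequality follows from Proposition~\ref{prop:opt}. The second follows from Proposition~\ref{prop:paths} in setting~\ref{S1}, with $a=p=1$. The final statement follows from~\eqref{eq:range}.
\end{proof}

For $\alpha>\frac12$, Lemma~\ref{lem:psi}(ii) gives
\begin{equation}\label{eq:consts}
N(k)-3\le\max\{r/\alpha,\lfloor\psi(k-1)\rfloor\}\qquad\text{and}\qquad N^*\le N(k)+8.
\end{equation}
If also $\alpha\le\frac r{r+2k+2}$, then $r>2k+2$. So~\eqref{eq:range} gives $N(k+1)=r/\alpha\ge r+2k+2>4k$, and hence
\begin{equation}\label{eq:exact}
N^*=r/\alpha.
\end{equation}

We use the connecting and absorbing lemmas of~\cite{RRS}, in the form stated in~\cite{GGS}. The \emph{ends} of a tight path are its first and last $k-1$ vertices, in order.

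\begin{lemma}[{\cite[Lemmas~2.1 and~2.4]{RRS}}]\label{lem:RRS}
Let $k\ge3$ and $1/n\ll\beta\ll\mu\ll\gamma\ll1/k$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\frac12+\gamma)n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two disjoint ordered $(k-1)$-sets are the ends of a tight path with at most $2k/\gamma^2$ vertices.
\item There is a tight path $P_0$ with at most $\mu n$ vertices such that, for every set $U$ of at most $\beta n$ other vertices, some tight path on $V(P_0)\cup U$ has the same ends as $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:opt}, \eqref{eq:consts} and~\eqref{eq:exact}, it suffices to prove that $f_{k,r}(\alpha)\ge k/M$ for every $M>N^*$. Choose $\alpha'\in(\frac12,\alpha)$ such that~\ref{S2} holds for $\alpha'$ and $M$. Let
\[
1/n\ll1/a\ll\beta\ll\mu\ll\gamma\ll\alpha-\alpha',\ 1/k,
\]
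and let $H$ be an $r$-edge-coloured $n$-vertex $k$-graph with $\delta(H)\ge\alpha n$.

Take $P_0$ from Lemma~\ref{lem:RRS}(ii). A random choice gives a set $W$ of $\lfloor\beta n/2\rfloor$ vertices outside $P_0$ in which every $(k-1)$-set has at least $(\frac12+2\gamma)|W|$ neighbours. Let $H'=H-V(P_0)-W$. It has $n'\ge(1-2\mu)n$ vertices, and $\delta(H')\ge\alpha'n'$. Apply Proposition~\ref{prop:paths} to $H'$, with $p=1$ and with $\beta/2$ in place of $\beta$. We obtain at most $n/a$ disjoint tight paths that cover all but $\beta n/2$ vertices of $H'$ and contain at least $(1-\frac1a)kn'/M$ edges of one colour.

Join these paths and $P_0$ into a tight cycle. For each join, apply Lemma~\ref{lem:RRS}(i) to the subgraph induced by the two ends and the unused part of $W$. The joins use at most $(\frac na+1)\frac{2k}{\gamma^2}\le\frac\gamma2|W|$ vertices of $W$ in total, so the codegree condition holds throughout. At most $\beta n$ vertices remain, and we absorb them into $P_0$. The resulting tight Hamilton cycle has at least $(1-\frac1a)(1-2\mu)kn/M$ edges of one colour. As $1/a$ and $\mu$ can be arbitrarily small, the theorem follows.
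\end{proof}

In the random setting, we finish the matching by a reduction to bipartite graphs, as in~\cite{FH}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By~\eqref{eq:consts} and~\eqref{eq:exact}, it suffices to find $(1-\eps)n/M$ edges of one colour, for any fixed $M>N^*$ and $\eps>0$. Choose $\alpha'\in(\frac12,\alpha)$ such that~\ref{S2} holds for $\alpha'$ and $M$, and let
\[
1/C\ll\eta\ll\beta\ll\gamma\ll\zeta\ll\eps,\ \alpha-\alpha',\ 1/k,\ 1/M.
\]
Put $s=\lfloor\gamma n\rfloor$ and $u=\lceil\beta n\rceil$. By Chernoff's bound, w.h.p.\ $G=G^{(k)}(n,p)$ is $(\eta,p)$-bounded, and all its $(k-1)$-sets have degree at most $2np$.

A \emph{frame} is a family $\mathcal A$ of $s$ disjoint $(k-1)$-sets. Call it \emph{sparse} if, for every $j$, any $j$ members of $\mathcal A$ and any $j$ vertices outside $\bigcup\mathcal A$ give at most $pj^2+\zeta psj$ pairs $(A,v)$ with $A\cup\{v\}\in E(G)$. By Chernoff's bound, a given frame fails to be sparse with probability at most $\sum_{j\ge1}n^{2j}e^{-\zeta^2psj/3}=o(1)$. By Markov's inequality, w.h.p.\ at least half of all frames are sparse. Fix $G$ with these properties, and let $H\subseteq G$ be as in the theorem.

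Choose a uniformly random frame $\mathcal A$, and a uniformly random set $B$ of $s-u$ vertices outside $\bigcup\mathcal A$. Let $H'=H-\bigcup\mathcal A-B$, which has $n'=n-ks+u$ vertices. We claim that w.h.p.\ the following hold.
\begin{enumerate}[label=\textup{\bfseries F\arabic*}]
\item\label{F1} $\delta(H')\ge\alpha'np$.
\item\label{F2} Every $A\in\mathcal A$ has at least $(\alpha-2\zeta)ps$ neighbours in $B$, in $H$.
\item\label{F3} Every $v\notin\bigcup\mathcal A$ is a neighbour in $H$ of at least $(\alpha-2\zeta)ps$ members of $\mathcal A$.
\end{enumerate}
The first two follow from Chernoff's bound for the hypergeometric distribution and a union bound. For~\ref{F3}, condition on $v\notin\bigcup\mathcal A$ and expose the members of $\mathcal A$ one at a time. The vertex $v$ lies in at least $\alpha p\binom{n-1}{k-1}$ edges of $H$. At most $k\gamma n\cdot2pn^{k-2}$ of them meet the members exposed so far. So each new member has $v$ as a neighbour with conditional probability at least $(\alpha-\zeta)p$, and Chernoff's bound applies again.

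Fix a sparse frame $\mathcal A$ and a set $B$ satisfying~\ref{F1}--\ref{F3}. The $k$-graph $H'$ is $(2\eta,p)$-bounded. By Proposition~\ref{prop:paths} with $a=1$, it has a matching that misses at most $u$ vertices and has at least $n'/M$ edges of one colour. Since $n'\equiv u\pmod k$, we can delete at most $u/k$ edges so that the set $U$ of missed vertices has size exactly $u$. At least $(1-\eps)n/M$ edges of that colour remain.

Consider the bipartite graph between $\mathcal A$ and $B\cup U$ in which $A$ is joined to $v$ if $A\cup\{v\}\in E(H)$. Both sides have size $s$, and by~\ref{F2} and~\ref{F3} all degrees are at least $(\frac12+2\zeta)ps$. If it has no perfect matching, then by Hall's theorem some set of $j\le\frac{s+1}2$ vertices on one side has fewer than $j$ neighbours. Since $\mathcal A$ is sparse, this gives $(\frac12+2\zeta)psj\le pj^2+\zeta psj$, which is false for large $n$. So the bipartite graph has a perfect matching, and this completes the required perfect matching of $H$.
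\end{proof}

\end{document}
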